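# The motivic integral identity in every weight and for reductive groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integral identity of Kontsevich and Soibelman concerns functions invariant under $\mathbb G_m$. We extend it to functions of arbitrary weight, and obtain one theorem containing both this identity and the Davison–Meinhardt formula. We also prove a non-abelian version: motivic nearby cycles commute with push-forward along quotients by reductive groups. The results hold for formal power series, over every field of characteristic zero, and without inverting the class $\mathbb L$ of the affine line.

## 1. Introduction

### 1.1. Known results

Let $k$ be a field of characteristic zero. Let $\mathbb G_m$ act on $\mathbb A^{d_1}\times\mathbb A^{d_2}\times\mathbb A^{d_3}$, with coordinates $(x,y,z)$, by the weights $(1,-1,0)$. Kontsevich and Soibelman [KS, Conjecture 4] conjectured that the motivic nearby cycle $\mathcal S_f$ of an invariant formal series $f$ with $f(0)=0$ satisfies
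$$\int_{\mathbb A^{d_1}}\mathcal S_f=\mathbb L^{d_1}\,\mathcal S_{f(0,0,z),0}.\tag{1.1}$$
Lê [L1] proved this for certain composite functions and functions of Steenbrink type, under non-degeneracy hypotheses. The strongest later results I know are the following.

* Lê [L2] proved (1.1) for polynomials over algebraically closed fields, in a large localization of the Grothendieck ring. Lê and Nguyen [LN] proved it for polynomials over any $k$, with only $\mathbb L$ inverted.
* Nguyen [Ng] proved (1.1) for formal series, with $\mathbb L$ inverted.
* Nicaise and Payne [NP] proved it for polynomials without inverting $\mathbb L$, when $k$ contains all roots of unity. They allow any positive weights on $x$ and negative weights on $y$. They also proved the conjecture of Davison and Meinhardt [DM1]: if $f$ has positive weight and no coordinate has negative weight, then $\int\mathcal S_f=[f^{-1}(1)]$. They extended both results to certain subvarieties of toric varieties.
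* Bu [Bu] proved the identity for invariant functions on smooth $\mathbb G_m$-varieties, and for $(-1)$-shifted symplectic stacks. He works over an algebraically closed field, in rings where $\mathbb L$ is inverted.
* For invariant functions there are sheaf-theoretic versions, based on Braden's hyperbolic localization. They are due to Richarz [Ri], Ivorra, and Pham (see [Ph]).

### 1.2. New results

A function has *weight* $d$ if $f(\tau\cdot v)=\tau^df(v)$. We write $K^{\hat\mu}$ for the monodromic Grothendieck ring, with nothing inverted.

**Theorem 1.** *Let $k$ be any field of characteristic zero. Give the variables $x$ positive weights, the variables $y$ negative weights, and the variables $z$ weight zero. Let $f\in k[[x,y,z]]$ have weight $d\in\mathbb Z$, with $f(0)=0$. Then, in $K^{\hat\mu}(k)$,*
$$\int_{\mathbb A^{d_1}}\mathcal S_f=\begin{cases}\mathbb L^{d_1}\,\mathcal S_{f(0,y,z),0}& d<0,\\ \mathbb L^{d_1}\,\mathcal S_{f(0,0,z),0}& d=0,\\ [\{x\in\mathbb A^{d_1}: f(x,0,0)=1\}]& d>0.\end{cases}$$
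*In the last line $f(x,0,0)$ is a polynomial, and the action is that of $\mu_d\subset\mathbb G_m$.*

This follows from a geometric statement. All schemes in this paper are separated, noetherian, excellent $\mathbb Q$-schemes. For a function $f$ on a scheme $X$, Section 3 constructs the nearby cycle operator $\Psi_f:K(X)\to K^{\hat\mu}(X)$. For regular $X$ we put $\mathcal S_f=\Psi_f[X]$. This is the Denef–Loeser class, and it is $0$ if $f=0$.

Fix a base scheme $S$. A *$\mathbb G_m$-scheme* is an $S$-scheme of finite type with an action of $\mathbb G_m$ over $S$. It is *locally linear* if it is covered by invariant affine open sets. By Sumihiro's theorem, this holds for smooth varieties.

A locally linear $X$ has a fixed locus $X^0$, an attractor $X^+$ and a repeller $X^-$ (see [Ri]). On an invariant chart $\operatorname{Spec}A$, they are cut out by the elements of nonzero, negative and positive weight respectively. The natural map $i:X^+\to X$ is injective, and its image is the set of points having a limit as $\tau\to0$. Let $\rho:X^+\to X^0$ be the limit map. *Hyperbolic localization* is the operator
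$$H_X=\rho_!\,i^*.$$

**Theorem A.** *Let $X$ be a locally linear $\mathbb G_m$-scheme, $f$ a function of weight $d$ on $X$, and $Z\to X$ any morphism of $\mathbb G_m$-schemes. The following identities hold in $K^{\hat\mu}(X^0)$.*

*(a) If $d=0$, then $H_X\Psi_f[Z]=\Psi_{f|X^0}H_X[Z]$.*

*(b) If $d>0$, then $H_X\Psi_f[Z]=[(Z\times_XX^+)\cap f^{-1}(1)]$, with the action of $\mu_d$.*

*(c) If $d\le0$ and $X$ is regular, then $H_X\mathcal S_f=\mathbb L^r\,(\mathcal S_{f|X^-})|_{X^0}$. Here $r$ is the locally constant fibre dimension of $\rho$.*

**Theorem B.** *Let $G$ be a reductive group over $k$, not necessarily connected or split. Let $B$ be a scheme over $k$, and let $\pi:X\to B$ be affine of finite type. Suppose that $G$ acts on $X$ over $B$ and that $(\pi_*\mathcal O_X)^G$ is integral over $\mathcal O_B$; for example, $B=X/\!/G$. Then, for every function $f$ on $B$ and every $G$-equivariant morphism $Z\to X$ of finite type,*
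$$\pi_!\,\Psi_{f\circ\pi}[Z]=\Psi_f\,\pi_![Z]\qquad\text{in }K^{\hat\mu}(B).$$

For a representation of $G$, Theorem B computes the integral of $\mathcal S_f$ over the null cone (Corollary 7.1).

To my knowledge, the following points are new.

1. **Nonzero weight.** The known integral identities require $d=0$, and the Davison–Meinhardt formula excludes coordinates of negative weight. Theorem 1 has neither restriction. Theorem A(b) also allows singular spaces and nonlinear actions.
2. **Reductive groups.** Theorem B is new in the Grothendieck ring. Analogues for sheaves are due to Davison and Meinhardt [DM3] and to Kinjo [Kin]. Related statements for quiver-type moduli, in localized theories, appear in [DM2].
3. **Weight zero.** The original conjecture for formal series holds over every $k$ without inverting $\mathbb L$. This strengthens the versions of (1.1) in both [Ng] and [NP]. Inverting $\mathbb L$ loses information, since $\mathbb L$ is a zero divisor [Bo]. For varieties over an algebraically closed field, the localized form of Theorem A(a) is essentially Bu's local theorem.

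The proof of Theorem A passes to an equivariant resolution and integrates over one attracting cell at a time. The cancellation that appears is the binomial cancellation which Lê used for Newton polyhedra in [L1, §4]. Equivariant resolutions were used for special cases of the Davison–Meinhardt formula in [BBS] and [DM1]. The construction of $\Psi_f$ follows the ideas of Bittner [Bi] and Guibert–Loeser–Merle [GLM]. I include it because I need it for excellent schemes and without localization.

## 2. Preliminaries

### 2.1. Quoted results

We write *snc* for "strict normal crossings" and *nc* for "étale locally snc". Besides Nagata compactification and Raynaud–Gruson flattening, we use the following results.

**(R1)** [Te, §1.1] Let $Y$ be reduced, and let $W$ be a nowhere dense closed subset containing the singular locus. After a sequence of blow-ups with centres over $W$, the scheme is regular and the preimage of $W$ is an snc divisor.

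**(R2)** [Te, §1.1] Let $D$ be an snc divisor on a regular scheme $Y$, and let $Z$ be a regular closed subscheme of $Y\setminus D$. After a sequence of blow-ups with centres over $D$, the scheme is regular, the preimage of $D$ is snc, and the closure of $Z$ is regular and has strict normal crossings with it.

Both procedures are functorial for regular morphisms. So their centres are invariant when the data are $\mathbb G_m$-invariant. Blowing up an invariant ideal preserves local linearity, as one sees on the charts given by homogeneous generators.

**(WF)** [AT, §1.2 and Theorem 1.3.3] Let $Y'\to Y$ be a blow-up between regular schemes. Suppose that its centre lies in an nc divisor $D$ whose preimage is nc. Then $Y'$ and $Y$ are connected by blow-ups and blow-downs through regular schemes projective over $Y$. In each of these the preimage of $D$ is nc. Each centre is regular, lies in this preimage, and has normal crossings with it.

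**(T)** [Th, Proposition 4.10] Let a split torus $T$ act on a nonempty reduced $S$-scheme of finite type. Then some nonempty invariant affine open set is equivariantly isomorphic to $Z'\times T'$, where $T'$ is a quotient torus of $T$ and $T$ acts trivially on $Z'$.

### 2.2. Grothendieck rings

Let $K(X)$ be the Grothendieck ring of $X$-schemes of finite type. The ring $K^{\hat\mu}(X)$ is generated by $X$-schemes of finite type with an action over $X$ of some group scheme $\mu_n$. A $\mu_n$-action is identified with the $\mu_{nm}$-action obtained through $\zeta\mapsto\zeta^m$. The relations are the scissor relations and
$$[Z\times\mathbb A^1(w)]=\mathbb L\,[Z],$$
where $\mathbb A^1(w)$ is the line on which $\mu_n$ acts with weight $w$.

Every generator has a stratification by invariant affine schemes, so requiring good actions changes nothing. Some authors impose more relations, and our identities then hold a fortiori.

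We write $g^*$ for base change, $g_!$ or $\int$ for push-forward, and $\alpha_p$ for the restriction of $\alpha$ to the residue field $\kappa(p)$.

**Lemma 2.1.** *A class $\alpha$ in $K(X)$ or $K^{\hat\mu}(X)$ is zero if $\alpha_p=0$ for every $p\in X$. In particular, $g_!g^*=\mathrm{id}$ if $g$ is of finite type and bijective on points with values in any field.*

*Proof.* The vanishing of $\alpha$ at a generic point of $X_{\rm red}$ involves finitely many schemes and relations. These spread out to an open neighbourhood. Conclude by noetherian induction. ∎

**Lemma 2.2.** *Let a split torus $T$ act on a scheme $Z$ of finite type over a field. Let $g$ be an invertible function on $Z$ with character $\chi$. For a cocharacter $a$ with $n=\langle\chi,a\rangle>0$, let $\mu_n$ act on $g^{-1}(1)$ through $a$. Then the class $[g^{-1}(1)]$ does not depend on $a$.*

*Proof.* By (T) we may stratify $Z$ and replace $T$ by a quotient, so that $Z=Z'\times T$. Choose coordinates $t_1,\dots,t_s$ on $T$ with $\chi=t_1^m$ and $m>0$. Then $g=ut_1^m$ for a unit $u$ on $Z'$. An element $\zeta\in\mu_n$ multiplies $t_1$ by $\zeta^{n/m}$, and the other $t_i$ by characters. Hence
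$$[g^{-1}(1)]=(\mathbb L-1)^{s-1}\,[\{ut_1^m=1\}],\tag{2.1}$$
with the standard action of $\mu_m$ on $t_1$. The right side does not involve $a$. ∎

## 3. Nearby cycles without inverting $\mathbb L$

The divisors produced by (WF) need not be strict. We therefore first write the Denef–Loeser formula in a form that applies to nc divisors.

### 3.1. Normal crossings

For a finite étale cover $J\to W$, let $P_s(J)\to W$ be the finite étale scheme of surjections from the fibres of $J$ onto $\{1,\dots,s\}$. Put
$$\varepsilon(J)=\sum_{s\ge0}(-1)^s[P_s(J)]\in K(W).$$
If $W$ is the spectrum of a field with absolute Galois group $\Gamma$, this formula defines a virtual finite $\Gamma$-set. By Burnside's theorem, a virtual $\Gamma$-set is determined by its numbers of fixed points under open subgroups $\Delta$. The alternating sum over $s$ of the numbers of surjections from an $n$-element set onto $\{1,\dots,s\}$ is $(-1)^n$. Hence
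$$\#\,\varepsilon(J)^\Delta=(-1)^{|J/\Delta|}.\tag{3.1}$$

Let $Y$ be regular, and let $f$ be a function whose reduced zero locus $E$ is an nc divisor. Let $E_n$ be the locus where $E$ has exactly $n$ geometric branches. These branches form a finite étale cover $J_n\to E_n$.

The initial form of $f$ along $E_n$ is a homogeneous function on the normal bundle of $E_n$, of locally constant degree $\nu>0$. Let $M_n$ be the locus where it equals $1$, with $\mu_\nu$ acting by scalars. Define
$$\psi(Y)=-\sum_{n\ge1}\varepsilon(J_n)\,[M_n]\in K^{\hat\mu}(Y).$$
This construction commutes with pull-back along regular morphisms.

Suppose that $E$ is snc at $p\in E$. Write $f=u\prod_{j\in J}x_j^{N_j}$, with $u$ a unit, the $x_j$ part of a regular system of parameters, and all $N_j>0$. The fibre of $M_{|J|}$ at $p$ is $M_p=\{u(p)\prod_{j\in J}\xi_j^{N_j}=1\}$. Put $m=\gcd(N_j)$. By (3.1) and (2.1),
$$\psi(Y)_p=(-1)^{|J|-1}[M_p]=(1-\mathbb L)^{|J|-1}\,[\{u(p)t^m=1\}].\tag{3.2}$$
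So for snc $E$, the class $\psi(Y)$ is the usual sum $\sum_{I\neq\emptyset}(1-\mathbb L)^{|I|-1}[\widetilde E_I^\circ]$ of [DL].

Now let $D\supset E$ be an nc divisor. Let $D^h$ be the union of the components of $D$ not contained in $E$. Let $\psi(Y,D)$ be the restriction of $\psi(Y)$ to $Y\setminus D^h$, extended by zero to $Y$.

**Lemma 3.1.** *Let $b:Y'\to Y$ be the blow-up of a regular centre $C\subset D$ having normal crossings with $D$, and let $D'=b^{-1}(D)$. Then $b_!\psi(Y',D')=\psi(Y,D)$.*

*Proof.* We may assume that $C$ is connected. If $C\not\subset E$, then $C\subset D^h$ and $D'^h=b^{-1}(D^h)$, so the claim is clear.

Assume $C\subset E$. Then $D'^h$ is the strict transform of $D^h$. By Lemma 2.1, it suffices to compare the two sides at a point $p\in C$. Let $\kappa=\kappa(p)$, with absolute Galois group $\Gamma$. Let $Q$ be the normal space of $C$ at $p$, so that $b^{-1}(p)=\mathbb P(Q)$.

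If some branch of $D^h$ at $p$ does not contain $C$, then $\mathbb P(Q)\subset D'^h$ and both sides vanish. So assume that all these branches contain $C$.

Let $J$ be the $\Gamma$-set of branches of $E$ at $p$, and let $\ell_j$ be the normal line of the branch $j$. Let $J_C\subset J$ be the set of branches containing $C$; it is nonempty. In $Q^\vee$, the conormal lines of the branches in $J_C$ span a subspace defined over $\kappa$. Choose a complement over $\kappa$ that contains the conormal lines of $D^h$. This gives a $\Gamma$-equivariant decomposition
$$Q_{\bar\kappa}=\bigoplus_{j\in J_C}\ell_j\ \oplus\ W_{\bar\kappa},$$
in which the branches of $D^h$ are given by hyperplanes of $W$. Let $W^\circ$ be the complement of these hyperplanes. Put $\delta=1$ if $p\notin D^h$, and $\delta=0$ otherwise. Then $0\in W^\circ$ exactly when $\delta=1$.

For $I\subset J_C$, let $\Sigma_I\subset\mathbb P(Q)\setminus D'^h$ be the locus where the $\ell_j$-component is nonzero exactly for $j\in I$. It is defined over the fixed field $\kappa_I$ of the stabilizer of $I$. Along $\Sigma_I$, the branches of $b^{-1}(E)$ are the exceptional divisor $*$ and the strict transforms of the branches in $J\setminus I$.

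We compute the scheme $M$ of $Y'$ over $\Sigma_I$. A point of $\Sigma_I$ together with a nonzero normal vector to the exceptional divisor is a nonzero vector in $\prod_{j\in I}(\ell_j\setminus0)\times W^\circ$. Such a vector trivializes the exceptional line bundle. It therefore identifies the normal line of the strict transform of each branch $j\in J\setminus I$ with $\ell_j$.

These identifications are canonical, hence Galois equivariant. In a chart $x_i=ey_i$ of the blow-up, they are given by $\xi_j=ey_j$ for $j\in J_C$ and $\xi_j=x_j$ for $j\in J\setminus J_C$. So they carry the initial form of $f\circ b$ to that of $f$. Thus, over $\kappa_I$,
$$M|_{\Sigma_I}\cong M_p\times W^\circ\quad(I\ne\emptyset),\qquad M|_{\Sigma_\emptyset}\cong M_p\times(W^\circ\setminus\{0\}).$$

Scalar multiplication on the normal bundle in $Y'$ acts with weight $2$ on $\ell_j$ for $j\in J_C\setminus I$. It acts with weight $1$ on the other $\ell_j$ and on $W$. By Lemma 2.2, we may replace this by weight $1$ on all $\ell_j$ and weight $0$ on $W$. Summing over the strata gives
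$$\big(b_!\psi(Y',D')\big)_p=-[M_p]\Big([W^\circ]\,\eta-\delta\,\varepsilon(\{*\}\sqcup J)\Big),$$
where
$$\eta=\sum_{I\subset J_C\bmod\Gamma}\operatorname{Ind}_{\kappa_I/\kappa}\,\varepsilon\big(\{*\}\sqcup(J\setminus I)\big).$$

By (3.1), the number of $\Delta$-fixed points of $\eta$ is the sum of $(-1)^{1+|(J\setminus I)/\Delta|}$ over the $\Delta$-stable subsets $I\subset J_C$. This is zero because $J_C\neq\emptyset$. Hence $\eta=0$. Also $\varepsilon(\{*\}\sqcup J)=-\varepsilon(J)$ by (3.1). What remains is $-\delta\,\varepsilon(J)[M_p]=\psi(Y,D)_p$. ∎

### 3.2. The operator

We use the letter $f$ also for the pull-backs of $f$. An *snc model* over $(X,f)$ is a proper morphism $h:Y\to X$ such that $Y$ is regular and the reduced zero locus of $f$ on $Y$ is an snc divisor. We do not require $h$ to be birational.

**Proposition 3.2.** *There are additive maps $\Psi_f:K(X)\to K^{\hat\mu}(X)$ with the following properties.*

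*(P1) $\Psi_f[Z]=0$ if $f$ vanishes on $Z$, and $\Psi_f[Y]=h_!\psi(Y)$ for every snc model $h:Y\to X$.*

*(P2) $\Psi$ commutes with proper push-forward.*

*(P3) $\Psi$ commutes with pull-back along regular morphisms, in particular along open immersions.*

*(P4) $\Psi_f(\mathbb L\alpha)=\mathbb L\,\Psi_f(\alpha)$.*

*Proof.* Let $U$ be a regular $X$-scheme of finite type on which $f$ is invertible. By Nagata's theorem and (R1), $U$ has a regular compactification $h:Y\to X$ with nc boundary $D$. Put $\Psi(U)=h_!\psi(Y,D)$.

*Independence of $Y$.* Any two such compactifications are dominated by a third. So consider a morphism $Y_1\to Y_2$ between two of them. By flattening, some blow-up of $Y_2$ with centre outside $U$ factors through $Y_1$. It is then also a blow-up of $Y_1$. Applying (R1) and composing blow-ups, we obtain a compactification that is a blow-up of both $Y_1$ and $Y_2$ with centres outside $U$ (compare [AT, §1.6]). Now apply (WF) and Lemma 3.1.

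*Additivity.* Clearly $\Psi$ is additive on disjoint unions. Let $Z\subset U$ be regular, closed and nowhere dense. By (R1) and (R2), choose $Y$ so that $D$ is snc and the closure $\bar Z$ is regular and transversal to all strata of $D$. Then $\bar Z$ compactifies $Z$, and $\psi(\bar Z,D\cap\bar Z)=\psi(Y,D)|_{\bar Z}$.

The blow-up of $Y$ along $\bar Z$ compactifies $U\setminus Z$. The divisor $D^h$ for this compactification is the preimage of $D^h\cup\bar Z$. Hence $\Psi(U)=\Psi(Z)+\Psi(U\setminus Z)$.

For arbitrary $Z$, define $\Psi_f[Z]$ by summing over a stratification of $Z\setminus f^{-1}(0)$ with regular strata. Any two stratifications have a common refinement. Removing closed strata one at a time and using additivity shows that the sum is well defined. It therefore satisfies the scissor relations.

Properties (P1) and (P2) hold by construction. For (P3), pull back a compactification. For (P4), compactify $U\times\mathbb A^1$ by $Y\times\mathbb P^1$. ∎

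## 4. The integral over one attracting cell

**Lemma 4.1.** *Let $Y$ be a regular locally linear $\mathbb G_m$-scheme, $D$ an invariant snc divisor, and $p\in Y^0$. There are an invariant affine neighbourhood $\operatorname{Spec}A$ of $p$ and homogeneous elements $x_1,\dots,x_n\in A$, of weights $w_i$, with the following properties.*

1. *The $x_i$ form a regular system of parameters at $p$. Every component of $D$ in this chart is defined by one of them.*
2. *The attractor, repeller and fixed locus of the chart are defined by the $x_i$ with $w_i<0$, $w_i>0$ and $w_i\ne0$ respectively.*
3. *The fibre $Y_p^+=\rho^{-1}(p)$ is the affine space $\operatorname{Spec}\kappa(p)[x_i:w_i>0]$.*

*Moreover, $Y^0$ and $Y^\pm$ are regular, and $r(p)=\dim Y_p^+$ is locally constant on $Y^0$.*

*Proof.* Start with any invariant affine chart. The prime $\mathfrak p$ of $p$ is homogeneous and contains all elements of nonzero weight. So a finite graded module that vanishes at $\mathfrak p$ is killed by an element of $A_0\setminus\mathfrak p$. Consequently, an equality of homogeneous ideals that holds in $A_{\mathfrak p}$ holds on a smaller invariant chart.

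The components of $D$ have homogeneous ideals. Choose homogeneous local equations for those through $p$, and complete them to a regular system of parameters by homogeneous elements of $\mathfrak p$. After shrinking the chart, this gives (1).

The quotient of $A_{\mathfrak p}$ by some of the $x_i$ has as associated graded ring the polynomial ring in the remaining $x_i$. If a homogeneous element has nonzero image in this quotient, then its initial form is a nonzero polynomial of the same weight. Therefore every element of negative weight vanishes modulo $(x_i:w_i<0)$. The same argument applies to positive weights, and (2) follows.

This argument also shows that $\mathfrak p\cap A_0$ vanishes modulo $(x_i:w_i\le0)$. So the local ring of $Y_p^+$ at $p$ is $A_{\mathfrak p}/(x_i:w_i\le0)$. The coordinate ring of $Y_p^+$ is non-negatively graded, with $\kappa(p)$ in weight zero. By the graded Nakayama lemma, it is generated by the $x_i$ with $w_i>0$. These are algebraically independent by dimension. This proves (3).

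By (2), the schemes $Y^0$ and $Y^\pm$ are regular at fixed points. The singular locus of $Y^\pm$ is closed and invariant, so it would contain a fixed point if it were nonempty. Finally, $r(p)$ is the codimension of $Y^-$ at $p$, so it is locally constant. ∎

Now let $f$ have weight $d$, with snc zero locus $E\subset D$. In the chart of Lemma 4.1 we have
$$f=u\prod_{j\in J}x_j^{N_j},\qquad N_j>0,$$
where $u$ is a homogeneous unit. Since $u(p)\ne0$, the weight of $u$ is zero. So $u$ equals the constant $u(p)$ on $Y_p^+$, and
$$d=\sum_{j\in J}N_jw_j.\tag{4.1}$$
Put $J_+=\{j\in J:w_j>0\}$.

**Proposition 4.2.** *In $K^{\hat\mu}(\kappa(p))$,*
$$\big(H_Y\psi(Y)\big)_p=\begin{cases}\mathbb L^{r(p)}\,\psi(Y)_p&\text{if }J_+=\emptyset,\\ 0&\text{if }\emptyset\ne J_+\ne J,\\ [Y_p^+\cap f^{-1}(1)]&\text{if }\emptyset\ne J_+=J.\end{cases}$$
*In the last case $d>0$, and the action is that of $\mu_d$.*

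*Proof.* If $J=\emptyset$, then $\psi(Y)$ vanishes on the chart. So assume $J\ne\emptyset$, and put $s=r(p)-|J_+|$.

For $I\subset J_+$, let $C_I\subset Y_p^+$ be the locus where, among the coordinates $x_j$ with $j\in J$, exactly those with $j\in I$ are nonzero. These loci partition $Y_p^+$, and $C_I\cong\mathbb G_m^I\times\mathbb A^s$. The branches of $E$ along $C_I$ are indexed by $J\setminus I$. If $I=J$, then $C_I$ misses $E$ and contributes nothing.

For $I\ne J$, we have
$$M|_{C_I}=\Big\{u(p)\prod_{j\in J}\xi_j^{N_j}=1\Big\}\times\mathbb A^s.$$
Here $\xi_j$ is a coordinate on $C_I$ for $j\in I$, and a normal coordinate for $j\notin I$. This scheme does not depend on $I$. Its action does, but by Lemma 2.2 its class is always $\mathbb L^s[M_p]$. Hence
$$\big(H_Y\psi(Y)\big)_p=\mathbb L^s[M_p]\sum_{I\subset J_+,\ I\ne J}(-1)^{|J|-|I|-1}.$$

If $J_+=\emptyset$, the sum is $(-1)^{|J|-1}$, and (3.2) gives the claim. If $\emptyset\ne J_+\ne J$, the sum runs over all subsets of a nonempty set, so it vanishes. If $J_+=J$, the sum is $1$. In that case $Y_p^+\cap f^{-1}(1)\cong M_p\times\mathbb A^s$, and its class with the $\mu_d$-action is $\mathbb L^s[M_p]$ by Lemma 2.2. ∎

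## 5. Proof of Theorem A

By Lemma 2.1 and (P3), the statements are local on $X^0$. We may therefore assume that $X$ is affine. In this section, a *model* is an equivariant, locally linear snc model $h:Y\to X$. We write $h^0:Y^0\to X^0$ for the induced proper map.

By the valuative criterion of properness, a point of $Y$ has a limit exactly when its image in $X$ does. So $Y^+\to h^{-1}(X^+)$ is bijective. It is an immersion on each chart, hence an equivariant piecewise isomorphism. It follows that $H_Xh_!=h^0_!H_Y$, and in particular
$$H_X\Psi_f[Y]=h^0_!H_Y\psi(Y).\tag{5.1}$$

**Reduction of (a) and (b) to models.** Both sides of each identity are additive for invariant stratifications of $Z$. Both vanish if $f$ vanishes on $Z$. So let $Z$ be integral, with $f|_Z\ne0$.

By (T), $Z$ has a dense invariant affine open set. Homogeneous generators embed this set equivariantly in some $X\times\mathbb A^n$. Take its closure in $X\times\mathbb P^n$, and apply (R1) to the union of the singular locus and $f^{-1}(0)$. We obtain a model $Y$ that shares a dense invariant open set with $Z$.

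We use noetherian induction on the closure of the image of $Z$ in $S$ and, for fixed closure, induction on the dimension of the generic fibre. By induction, the identities hold for the complements of the common open set in $Y$ and in $Z$. So it suffices to prove them for $Z=Y$.

**Proof of (a).** By Lemmas 4.1 and 2.1, $H_Y[Y]=\sum_F\mathbb L^{r(F)}[F]$, where $F$ runs over the connected components of $Y^0$. By (5.1), (P2) and (P4), it suffices to show that
$$\big(H_Y\psi(Y)\big)_p=\mathbb L^{r(p)}\,\mathcal S_{f|F,\,p}\qquad(p\in F).$$

Suppose that $w_j\ne0$ for some $j\in J$. Then $f$ vanishes on $F$, so the right side is zero. By (4.1) with $d=0$, the weights $w_j$ for $j\in J$ take both signs. So the left side is zero by Proposition 4.2.

Suppose instead that $w_j=0$ for all $j\in J$. Then the $x_j$ with $j\in J$ are part of a regular system of parameters on $F$. By (3.2), $\mathcal S_{f|F,\,p}=\psi(Y)_p$. The first case of Proposition 4.2 gives the claim.

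**Proof of (b).** Since $d>0$, equation (4.1) gives $J_+\ne\emptyset$ at every $p\in Y^0$. If $J_+\ne J$, then $f$ vanishes on $Y_p^+$. So in both possible cases, Proposition 4.2 reads
$$\big(H_Y\psi(Y)\big)_p=[Y_p^+\cap f^{-1}(1)].$$
By Lemma 2.1, $H_Y\psi(Y)=[Y^+\cap f^{-1}(1)]$. Now apply (5.1) and the piecewise isomorphism $Y^+\to h^{-1}(X^+)$.

**Proof of (c).** We may assume that $X$ is connected, that $f\ne0$, and that the regular closed subscheme $X^-$ has constant codimension $r$. Since $X^+\cap X^-=X^0$, property (P2) gives $H_X\Psi_f[X^-]=(\mathcal S_{f|X^-})|_{X^0}$. We must therefore prove
$$H_X\Psi_f\big([X]-\mathbb L^r[X^-]\big)=0.\tag{5.2}$$
This is trivial if $r=0$, so let $r\ge1$.

Let $X_1$ be the blow-up of $X$ along $X^-$, with exceptional divisor $D_1$. Since $(1-\mathbb L)[\mathbb P^{r-1}]=1-\mathbb L^r$, we have
$$[X]-\mathbb L^r[X^-]=[X_1]-\mathbb L[D_1]\qquad\text{in }K(X).$$

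Apply (R1) to $f^{-1}(0)\subset X_1$, and then (R2) to $D_1\setminus f^{-1}(0)$. We obtain a model $h:Y\to X$, with zero locus $E$, and a regular invariant divisor $D_2\subset Y$. The divisors $D_2$ and $E$ have no common component, and $D_2\cup E$ is snc. In particular, $D_2$ is also a model.

The pair $(Y,D_2)$ agrees with $(X_1,D_1)$ where $f\ne0$. By (P1), (P4) and (5.1), the left side of (5.2) is the push-forward of
$$H_Y\psi(Y)-\mathbb L\,H_{D_2}\psi(D_2)\in K^{\hat\mu}(Y^0).$$

We show that this class vanishes at every $p\in Y^0$. Apply Lemma 4.1 to $D_2\cup E$. If $p\in D_2$, the data $J$, $N_j$, $w_j$ and $u(p)$ are the same for $D_2$ as for $Y$.

If $J_+\ne\emptyset$, then $J_+\ne J$ because $d\le0$. Both terms vanish by Proposition 4.2.

Suppose that $J_+=\emptyset$. Near $p$, the repeller $Y^-$ is defined by the $x_i$ of positive weight, so $f$ is nonzero in $\mathcal O_{Y^-,p}$. Let $\xi$ be the generic point of the component of $Y^-$ through $p$. Then $f(\xi)\ne0$ and $h(\xi)\in X^-$. Where $f\ne0$, the preimage of $X^-$ is $D_2$. Hence $\xi\in D_2$, and so $p\in D_2$.

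The coordinate defining $D_2$ therefore vanishes on $Y^-$ near $p$, so it has positive weight. Thus the attracting cell of $p$ in $D_2$ has dimension $r(p)-1$. By Proposition 4.2 and (3.2), the value of our class at $p$ is
$$\mathbb L^{r(p)}\psi(Y)_p-\mathbb L\cdot\mathbb L^{r(p)-1}\psi(Y)_p=0.$$
This proves (5.2) and completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

We compactify $X$ over $B$ and show that the boundary contributes nothing. The boundary consists of unstable points. It can therefore be cut into attractors, to which Theorem A(a) applies.

### 6.1. The null cone

Let $G$ be connected and reductive over $k$. Let $V$ be a faithful representation. Its null cone $\mathcal N$ is the common zero locus of the homogeneous invariants of positive degree.

A cocharacter $\lambda$ gives a grading $V=\bigoplus V_m$ and a filtration $(V_{\ge m})_{m\in\mathbb Z}$. The stabilizer of the filtration in $G$ is the parabolic subgroup $P(\lambda)$. By a *blade* for $\lambda$ we mean a set
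$$\{[v]:v\in V_{\ge m},\ v_m\ne0,\ [v_m]\in\Omega\},\tag{6.1}$$
where $m>0$ and $\Omega\subset\mathbb P(V_m)$ is open.

Fix a norm on the cocharacters of $G_{\bar k}$ that comes from an integral quadratic form and is invariant under conjugation and under the Galois group. Let $m(v,\lambda)$ be the lowest weight occurring in $v$. A primitive cocharacter $\lambda$ is *optimal* for $v$ if it maximizes $m(v,\lambda)/\|\lambda\|$. We use two standard facts over $\bar k$.

**(K1)** [Ke] Every $v\in\mathcal N\setminus0$ has an optimal $\lambda$, and $m(v,\lambda)>0$. The optimal cocharacters of $v$ are exactly the $P(\lambda)$-conjugates of $\lambda$.

**(K2)** [He], [Kir, §§12–13], [Ne] Up to conjugacy, only finitely many pairs $(\lambda,m(v,\lambda))$ arise in this way. For each such pair $(\lambda,m)$, the points $[v]$ with $\lambda$ optimal and $m(v,\lambda)=m$ form a blade (6.1).

**Lemma 6.1.** *There are $k$-schemes of finite type and morphisms $\mathbb P(\mathcal N)\xleftarrow{\ \alpha\ }R\xrightarrow{\ \beta\ }\mathcal F$ with the following properties. The map $\alpha$ is bijective on points with values in any field. For every $q\in\beta(R)$, it maps the fibre $R_q$ onto a blade, for a cocharacter and an open set $\Omega$ that are defined over $\kappa(q)$.*

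*Proof.* Two commuting cocharacters that induce the same filtration of $V$ are equal, as one sees on their common eigenspaces. Maximal tori of $P(\lambda)$ are conjugate over an algebraically closed field. So, over such a field, cocharacters inducing the same filtration are $P(\lambda)$-conjugate, and each maximal torus of $P(\lambda)$ contains exactly one of them.

By (K1), each $[v]\in\mathbb P(\mathcal N)(\bar k)$ determines a filtration of $V$ and an integer $m$. By (K2), these pairs lie in a finite disjoint union $\mathcal F$ of flag varieties of $V$, and they form finitely many $G$-orbits. By the previous paragraph and (K2), the fibres of this assignment are blades.

The graph of the assignment is thus a finite union of images of products of $G$ with a blade. It is constructible and Galois stable. Write it as a disjoint union of locally closed $k$-subschemes, and let $R$ be their disjoint union. Then $\alpha$ is bijective on geometric points. As the characteristic is zero, it is bijective on points with values in any field.

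Let $q\in\beta(R)$. By $G$-equivariance, the geometric fibre at $q$ is a blade for any cocharacter inducing the filtration given by $q$. The stabilizer of this filtration is defined over $\kappa(q)$. Choose a maximal torus of it over $\kappa(q)$. The unique cocharacter of this torus that induces the filtration is Galois invariant, hence defined over $\kappa(q)$. The set $\Omega$ is the intersection of the blade with $\mathbb P(V_m)$, so it is also defined over $\kappa(q)$. ∎

### 6.2. Vanishing at infinity

We may assume that $B$ is affine. The invariants of the identity component of $G$ are integral over the invariants of $G$. So we may also assume that $G$ is connected.

Choose a finite-dimensional $G$-stable subspace of $\mathcal O(X)$ that generates it over $\mathcal O(B)$. This gives an equivariant closed embedding $X\subset V\times B$. After adding a summand, we may take $V$ faithful. Let $\bar X$ be the closure of $X$ in
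$$\mathbf P=\mathbb P(V\oplus k)\times B,$$
where $G$ acts trivially on the summand $k$.

Let $g$ be a homogeneous invariant of positive degree on $V$. On $X$ it satisfies a monic equation over $\mathcal O(B)$. Homogenizing this equation shows that $g$ vanishes on $\bar X\setminus X$. Thus
$$\bar X\setminus X\subset\mathbb P(\mathcal N)\times B.$$

Put $\Theta=\Psi_f[Z\to\mathbf P]$. By (P2), $\Theta$ is supported on $\bar X$, and its push-forward to $B$ is $\Psi_f\pi_![Z]$. By (P2) and (P3), its restriction to $X$ is $\Psi_{f\circ\pi}[Z]$. So we must show that the restriction of $\Theta$ to $\mathbb P(\mathcal N)\times B$ has zero push-forward to $B$. By Lemmas 6.1 and 2.1, it suffices to show that
$$\theta=(\beta\times\mathrm{id})_!(\alpha\times\mathrm{id})^*\Theta\in K^{\hat\mu}(\mathcal F\times B)$$
is zero.

Let $q\in\beta(R)$ and $k'=\kappa(q)$. Take $\lambda$, $m$ and $\Omega$ from Lemma 6.1. The scheme $B_{k'}$ is essentially of finite type over $B$, so it is excellent. The morphism $B_{k'}\to B$ is regular. By (P3), $\Theta_{k'}=\Psi_f[Z_{k'}]$.

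Through $\lambda$, the scheme $\mathbf P_{k'}$ is a locally linear $\mathbb G_m$-scheme over $B_{k'}$, and $f$ has weight zero. Since $m>0$ and the summand $k$ has weight zero, $\Omega\times B_{k'}$ is open in the fixed locus. For the same reason, its attractor is the product of the blade (6.1) with $B_{k'}$.

This attractor lies in the hyperplane at infinity, which the image of $Z_{k'}$ does not meet. So $H[Z_{k'}]$ vanishes on $\Omega\times B_{k'}$. By Theorem A(a) and (P3), the class
$$H\,\Theta_{k'}=\Psi_f\,H[Z_{k'}]$$
also vanishes on this open set. Pushing forward to $B_{k'}$ shows that $\theta$ restricts to zero on $\operatorname{Spec}k'\times B$.

This holds for every $q$. So $\theta=0$ by Lemma 2.1, and Theorem B is proved. ∎

## 7. Formal series and consequences

**Proof of Theorem 1.** Let $A=k[x,y,z]$, graded by weight. Let $\hat A_0$ be the completion of the invariant ring $A_0$ at the origin. Put
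$$S=\operatorname{Spec}\hat A_0,\qquad X=\operatorname{Spec}(A\otimes_{A_0}\hat A_0).$$
The scheme $S$ is excellent, and $X$ is an affine $\mathbb G_m$-scheme over it. The morphism $X\to\operatorname{Spec}A$ is regular, so $X$ is regular.

The weight space $A_d$ is a finite $A_0$-module. Its completion $A_d\otimes_{A_0}\hat A_0$ is the space of formal series of weight $d$. So $f$ is a function of weight $d$ on $X$.

Every nonconstant invariant monomial lies in the ideal $(y,z)$. Hence the completion of $X$ along $\mathbb A^{d_1}$ is $\operatorname{Spf}k[x][[y,z]]$. Completion is a regular morphism, so a log resolution of $f$ on $X$ induces one on this formal scheme. By (3.2), the restriction of $\mathcal S_f$ to $\mathbb A^{d_1}$ is given by the Denef–Loeser formula on that resolution. It is thus the nearby cycle of the formal series in the sense of [KS] and [Ng].

Finally,
$$X^0=\operatorname{Spec}k[[z]],\qquad X^+=\operatorname{Spec}k[[z]][x],\qquad X^-=\operatorname{Spec}k[[z]][y].$$
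Apply Theorem A with $Z=X$, and restrict to $z=0$. For $d<0$, use (P3) to pass from $X^-$ to its completion at the origin. ∎

**Corollary 7.1 (non-abelian integral identity).** *Let $V$ be a representation of a reductive $k$-group $G$, with null cone $\mathcal N$. Let $f\in k[[V]]^G$ satisfy $f(0)=0$. Put $B=\operatorname{Spec}k[[V]]^G$. Then, in $K^{\hat\mu}(k)$,*
$$\int_{\mathcal N}\mathcal S_f=\Big(\Psi_f\,[V\times_{V/\!/G}B\to B]\Big)_0.$$

*Proof.* The ring $k[[V]]^G$ is the completion of $k[V]^G$ at the origin, and taking invariants commutes with flat base change. Apply Theorem B to the regular scheme $Z=X=V\times_{V/\!/G}B$, whose reduced closed fibre is $\mathcal N$. ∎

For example, let $SL_n$ act by left multiplication on $n\times n$ matrices $a$, and trivially on further variables $z$. The invariant series are $f=g(\det a,z)$ with $g\in k[[s,z]]$. Over $s\ne0$, the determinant is a trivial fibration with fibre $SL_n$. For $g(0)=0$, Corollary 7.1 gives
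$$\int_{\det a=0,\ z=0}\mathcal S_f=[SL_n]\,\mathcal S_{g,0}+\big([\{\det a=0\}]-[SL_n]\big)\,\mathcal S_{g(0,z),0}.$$

The next corollary weakens the positivity hypothesis of the Davison–Meinhardt formula in two ways.

**Corollary 7.2.** *Let $X$ be a smooth $k$-variety with a $\mathbb G_m$-action, and let $f$ have weight $d>0$.*

1. *If every critical point of $f$ has a limit as $\tau\to0$, then*
$$[f^{-1}(0)]-\int_X\mathcal S_f=[X^+\cap f^{-1}(0)]-[X^+\cap f^{-1}(1)].$$
2. *Suppose that $X$ is affine, and that a reductive group $G$ acts on $X$, commuting with $\mathbb G_m$ and preserving $f$. If $k[X]^G$ has no negative weights, then $\int_X\mathcal S_f=[f^{-1}(1)]$.*

*Proof.* (1) By (3.2), the class $[f^{-1}(0)]-\mathcal S_f\in K^{\hat\mu}(X)$ is supported on the critical locus. So its integrals over $X$ and over $X^+$ agree. Apply Theorem A(b).

(2) Let $B=X/\!/G$, so that $B^+=B$. Theorem B gives $\int_X\mathcal S_f=\int_B\Psi_f[X\to B]$. Apply Theorem A(b) to the morphism $X\to B$. ∎

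**The hypotheses are needed.** In Theorem 1, it is not enough that all monomials of $f$ have weight at most zero. Take $f=y(1+x)$ with weights $(1,-1)$. The integral over $\{y=0\}$ is $(\mathbb L-1)+(1-\mathbb L)=0$, whereas $\mathbb L\,\mathcal S_{f(0,y),0}=\mathbb L$.

Theorem B fails for the additive group. Let $\mathbb G_a$ act on the surface $X=\{ac=b^2-1\}$ by
$$(a,b,c)\mapsto(a,\ b+ta,\ c+2tb+t^2a).$$
The invariant ring is $k[a]$. The map $\pi=a$ is smooth. It is a trivial $\mathbb A^1$-bundle over $a\ne0$, and its fibre over $0$ is two disjoint lines. So, at $0$, the class $\pi_!\Psi_a[X]$ equals $2\mathbb L$, whereas $\Psi_a\pi_![X]$ equals $\mathbb L$.
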